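# Categorical Morita classes of finite-dimensional Hopf algebras beyond the Chevalley property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial dualization, twisting and cocycle deformation move a finite-dimensional Hopf algebra inside its categorical Morita class. We show that such a class need not contain any tensor category with the Chevalley property. For every odd $m\ge3$ we construct a non-semisimple Hopf algebra of dimension $8m$ such that every Hopf algebra Morita equivalent to it is generated by its coradical. The first dimension, $24$, is the smallest possible. The proof attaches a finite subgroup of $PGL_2(\mathbb C)$ to each graded extension of the representation category of Sweedler's Hopf algebra. For integral extensions, the cyclic groups are exactly those which lead to basic quasi-Hopf algebras. Cyclic and dihedral groups are realized by Hopf algebras, while the three exceptional groups never are.

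## 1. Introduction

### 1.1. Background and motivation: Simplifying a Hopf algebra within its Morita class

We work over $\mathbb C$. Two finite tensor categories are *categorically Morita equivalent* if one is the dual $\mathcal C^*_{\mathcal M}$ of the other with respect to an indecomposable exact module category $\mathcal M$ [EO04]. We use the same term for finite-dimensional quasi-Hopf algebras, through their representation categories. Linear duals, Drinfeld twists, cocycle deformations and the partial duals of Li [Li23] all preserve this relation.

A finite tensor category has the *Chevalley property* if tensor products of its simple objects are semisimple. This is the setting of the lifting method [AS10], which reduces a Hopf algebra to a semisimple one and a graded braided Hopf algebra. Andruskiewitsch and Cuadra [AC13] extended the method by using the subalgebra generated by the coradical. Their reduction is trivial when that subalgebra is everything.

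Morita equivalence often removes this difficulty. For instance, the dual of a small quantum group $u_q(\mathfrak g)$ is generated by its coradical, but it is Morita equivalent to the pointed Hopf algebra $u_q(\mathfrak g)$. Li [Li23] showed that a Hopf algebra whose coradical is a Hopf subalgebra and an abelian extension has a *basic* partial dual. Morita reductions to bosonizations are also central to the finite generation theorem of [AAPW22]. This leads to the following problem.

**Question.** Is every finite-dimensional Hopf algebra Morita equivalent to a quasi-Hopf algebra with the Chevalley property? Is it at least Morita equivalent to one which is semisimple, or whose simple modules generate a proper tensor subcategory?

### 1.2. The main results

The answer to both parts is negative.

**Theorem 1.1.** *For every odd integer $m\geq3$ there is a Hopf algebra $\mathbf H_m$ of dimension $8m$ with the following property. Every finite tensor category Morita equivalent to $\mathsf{Rep}(\mathbf H_m)$ is non-semisimple and has a simple projective object. In particular, it is tensor generated by its simple objects and does not have the Chevalley property.*

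Let $H_4$ be Sweedler's Hopf algebra and $\mathcal S=\mathsf{Rep}(H_4)$. A *$G$-extension* of $\mathcal S$, for a finite group $G$, is a faithfully graded finite tensor category $\mathcal C=\bigoplus_{g\in G}\mathcal C_g$ with $\mathcal C_1=\mathcal S$. It determines a homomorphism $G\to PGL_2(\mathbb C)$, recalled in Section 2, whose image we denote by $\overline G(\mathcal C)$. Recall that $\mathcal C$ is integral if and only if it is the representation category of a quasi-Hopf algebra.

**Theorem 1.2.** *Let $\mathcal C$ be an integral $G$-extension of $\mathcal S$.*

1. *If $\overline G(\mathcal C)$ is cyclic, then $\mathcal C$ is Morita equivalent to the representation category of a basic quasi-Hopf algebra.*
2. *If $\overline G(\mathcal C)$ is not cyclic, then every finite tensor category Morita equivalent to $\mathcal C$ is non-semisimple and has a simple projective object.*
3. *If $\overline G(\mathcal C)$ is $A_4$, $S_4$ or $A_5$, then no tensor category Morita equivalent to $\mathcal C$ has a fiber functor.*

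*Every finite subgroup of $PGL_2(\mathbb C)$ occurs, up to conjugacy, as $\overline G(\mathcal C)$ for an integral extension $\mathcal C$. The cyclic and dihedral groups occur with $\mathcal C$ Morita equivalent to the representation category of a Hopf algebra.*

### 1.3. Earlier work and scope

Our strategy is a non-semisimple counterpart of Nikshych's construction of non-group-theoretical semisimple Hopf algebras [Nik08], and of the criterion of Gelaki, Naidu and Nikshych [GNN09] for a graded fusion category to be group-theoretical. There the obstruction is the absence of an invariant Lagrangian subcategory. Here it is the absence of an invariant line in an $\operatorname{Ext}^1$-space of the center.

The action on this space is due to Bontea and Nikshych [BN15], and we use their computation of the Brauer–Picard group of $\mathcal S$. We also use the extension theory of [ENO10, DN21]. The passage from a factorization of a group to a Hopf algebra follows the bismash product of Takeuchi [Tak81].

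These results give a counterexample and a structure theorem for one family. They fall short of a classification of Morita classes in general, and they do not classify the Hopf algebras of dimension $24$.

### 1.4. Organization of the paper

Section 2 attaches a line to each module category over $\mathcal S$. Section 3 uses these lines to study the duals of graded extensions. The Hopf algebras are constructed in Section 4, and applications are collected in Section 5.

## 2. Module categories over Sweedler's Hopf algebra

### 2.1. Preliminaries

We refer to [EO04, EGNO15] for the following facts about a finite tensor category $\mathcal C$ in characteristic zero. We write $P(X)$ for the projective cover of $X$.

- We have $\operatorname{FPdim}\mathcal C=\sum_X\operatorname{FPdim}X\cdot\operatorname{FPdim}P(X)$, summed over the simple objects, and $\operatorname{Ext}^1(\mathbf 1,\mathbf 1)=0$.
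- The center $\mathcal Z(\mathcal C)$, the Frobenius–Perron dimension, semisimplicity and integrality are Morita invariants.
- The forgetful functor $\mathcal Z(\mathcal C)\to\mathcal C$ sends projective objects to projective objects.
- The category of module functors between two non-zero exact module categories over $\mathcal C$ is non-zero. Composition of such functors is biexact, and a composition with a projective functor is projective.

**Lemma 2.1.** *A non-semisimple finite tensor category with a simple projective object is tensor generated by its simple objects, and does not have the Chevalley property.*

*Proof.* Let $Y$ be simple and projective. Then $Y^*\otimes Y$ is projective and maps onto $\mathbf 1$, so it has $P(\mathbf 1)$ as a direct summand. Since the category is not semisimple, neither is $P(\mathbf 1)$. Finally, for every simple $X$, the object $P(X)$ is a summand of $X\otimes P(\mathbf 1)$. ∎

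The algebra $H_4$ is generated by $g,x$ with
$$g^2=1,\quad x^2=0,\quad gx=-xg,\quad \Delta g=g\otimes g,\quad \Delta x=x\otimes1+g\otimes x .$$
Its Drinfeld double is generated by $g,x$ together with a group-like $\alpha$ and a skew-primitive $y$ in $H_4^*$. The element $g\alpha$ is central and gives a decomposition
$$D(H_4)\cong\big(\Lambda(x,y)\rtimes\mathbb Z/2\big)\times M_2(\mathbb C)\times M_2(\mathbb C).$$
Hence $\mathcal Z:=\mathcal Z(\mathcal S)$ has exactly two invertible objects, $\mathbf 1$ and $\Pi$, and the self-braiding of $\Pi$ is $-1$. The space
$$V=\operatorname{Ext}^1_{\mathcal Z}(\mathbf 1,\Pi)$$
has dimension $2$. We denote by $E_\xi$ the extension with class $\xi\in V$. The projective cover $P_{\mathcal Z}$ of $\mathbf 1$ in $\mathcal Z$ has Loewy layers $\mathbf 1,\ \Pi\oplus\Pi,\ \mathbf 1$. Its quotient by the socle is the extension of $\mathbf 1$ by $\Pi\oplus\Pi$ given by a basis of $V$.

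### 2.2. The line of a module category

Let $\mathcal N$ be an indecomposable exact left $\mathcal S$-module category. Each $Z\in\mathcal Z$ gives a module endofunctor $F_{\mathcal N}(Z)=Z\otimes-$ of $\mathcal N$. Under the equivalence of centers, $F_{\mathcal N}:\mathcal Z\to\mathcal S^*_{\mathcal N}$ is the forgetful functor.

**Lemma 2.2.** *The set*
$$\ell(\mathcal N)=\{\xi\in V\mid F_{\mathcal N}(E_\xi)\text{ splits}\}$$
*is a line. For $\xi\notin\ell(\mathcal N)$, the object $F_{\mathcal N}(E_\xi)$ is projective.*

*Proof.* The category $\mathcal U=\mathcal S^*_{\mathcal N}$ is non-semisimple of dimension $4$. Put $D=F_{\mathcal N}(\Pi)$. This invertible object is not $\mathbf 1$, since a central object lying over $\mathbf 1$ has self-braiding $+1$. Therefore
$$4\ \ge\ \operatorname{FPdim}P(\mathbf 1)+\operatorname{FPdim}P(D)\ =\ 2\operatorname{FPdim}P(\mathbf 1)\ \ge\ 4 .$$
So $\mathbf 1$ and $D$ are the only simple objects, and their projective covers have length two. As $\operatorname{Ext}^1(\mathbf 1,\mathbf 1)=0$, the space $\operatorname{Ext}^1_{\mathcal U}(\mathbf 1,D)$ is one-dimensional, and its non-zero classes are represented by $P(\mathbf 1)$.

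It remains to show that the linear map $V\to\operatorname{Ext}^1_{\mathcal U}(\mathbf 1,D)$ is non-zero. If it were zero, then $F_{\mathcal N}(P_{\mathcal Z}/\operatorname{soc})$ would be semisimple of length three. But it is a quotient of $F_{\mathcal N}(P_{\mathcal Z})$, which is projective of length four and so has a top of length two. ∎

We write $\ell_0=\ell(\mathcal S)$ for the line of the regular module category.

**Lemma 2.3.**

1. *If $\ell(\mathcal N)\neq\ell(\mathcal N')$, then every object of $\operatorname{Fun}_{\mathcal S}(\mathcal N,\mathcal N')$ is projective.*
2. *If $\mathcal N\simeq\mathsf{Vec}$ as a category, then $\ell(\mathcal N)\neq\ell_0$.*

*Proof.* (1) Choose $\xi\in\ell(\mathcal N')\setminus\ell(\mathcal N)$, and let $X$ be a module functor. Its module structure gives an isomorphism
$$X\circ F_{\mathcal N}(E_\xi)\cong F_{\mathcal N'}(E_\xi)\circ X .$$
The left-hand side is projective by Lemma 2.2. The right-hand side has $X$ as a direct summand.

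(2) The module category $\mathcal N$ is a fiber functor. It identifies $\mathcal S$ with $\mathsf{Rep}(K)$ for a non-semisimple Hopf algebra $K$ of dimension $4$, and necessarily $K\cong H_4$. The functors $F_{\mathcal S}$ and $F_{\mathcal N}$ become restriction from $D(H_4)$ to $H_4$ and to $H_4^*$. These restrictions of $E_\xi$ split exactly when $x$, respectively $y$, acts by zero. Both happen only for $\xi=0$. ∎

### 2.3. The Brauer–Picard group

An invertible $\mathcal S$-bimodule category $\mathcal B$ determines a braided autoequivalence $\varphi_{\mathcal B}$ of $\mathcal Z$. It is characterized by isomorphisms $\varphi_{\mathcal B}(Z)\otimes-\cong-\otimes Z$ of bimodule endofunctors of $\mathcal B$ [ENO10, DN13]. It fixes $\mathbf 1$ and $\Pi$ up to isomorphism, so we obtain a homomorphism
$$\varpi:\operatorname{BrPic}(\mathcal S)\longrightarrow PGL(V).$$

The functor $\mathcal B\boxtimes_{\mathcal S}-$ identifies the duals of $\mathcal S$ with respect to $\mathcal N$ and to $\mathcal B\boxtimes_{\mathcal S}\mathcal N$. It sends $F_{\mathcal N}(Z)$ to $F_{\mathcal B\boxtimes_{\mathcal S}\mathcal N}(\varphi_{\mathcal B}Z)$. Consequently,
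$$\ell(\mathcal B\boxtimes_{\mathcal S}\mathcal N)=\varpi(\mathcal B)\,\ell(\mathcal N).\tag{2.1}$$

**Theorem 2.4** ([BN15]). *We have $\operatorname{BrPic}(\mathcal S)\cong PGL(V)\times\mathbb Z/2$, and $\varpi$ is the first projection.*

We regard $PGL(V)$ as a subgroup of $\operatorname{BrPic}(\mathcal S)$ by this theorem.

**Lemma 2.5.** *The group $\operatorname{Aut}^\otimes(\mathcal S)$ embeds in $\operatorname{BrPic}(\mathcal S)$, and its image is the stabilizer of $\ell_0$ in $PGL(V)$.*

*Proof.* The kernel of $\operatorname{Aut}^\otimes(\mathcal S)\to\operatorname{BrPic}(\mathcal S)$ consists of conjugations by invertible objects. These are trivial, since both invertible objects of $\mathcal S$ lift to the center.

By [Sch00], $\operatorname{Aut}^\otimes(\mathcal S)\cong\mathbb C\rtimes\mathbb C^\times$. This group has no subgroup of index two, so its image lies in $PGL(V)$. The image fixes $\ell_0$ by (2.1). The Hopf automorphisms $x\mapsto\lambda x$ act on $V$ with eigenvalues $\lambda^{\pm1}$, so the image contains a maximal torus. A non-abelian subgroup of a Borel subgroup of $PGL_2(\mathbb C)$ which contains a maximal torus is the whole Borel subgroup. ∎

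## 3. Dual tensor categories to graded extensions

### 3.1. Extensions and their module functors

The components of a $G$-extension $\mathcal C$ of $\mathcal S$ are invertible bimodule categories. They give a homomorphism $\rho:G\to\operatorname{BrPic}(\mathcal S)$, and we set $\overline G(\mathcal C)=\varpi\rho(G)$. Each component has Frobenius–Perron dimension $4$.

Conversely, fix $\rho$. By [ENO10], extended to finite tensor categories in [DN21], the extensions realizing $\rho$ are obtained in two steps.

- There is an obstruction in $H^3(G,\mathbb Z/2)$. If it vanishes, the systems of tensor products form a torsor over $H^2(G,\mathbb Z/2)$.
- Each such system has an obstruction in $H^4(G,\mathbb C^\times)$. If it vanishes, the associators form a torsor over $H^3(G,\mathbb C^\times)$.

Here $\mathbb Z/2$ is the group of invertible objects of $\mathcal Z$. These constructions commute with restriction and inflation.

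An exact $\mathcal C$-module category is exact over $\mathcal S$, since projective objects of $\mathcal S$ are projective in $\mathcal C$. We need the following form of Clifford theory, for which compare [Nik08, Gal11].

**Lemma 3.1.** *Let $\mathcal M$ and $\mathcal N$ be indecomposable exact $\mathcal C$-module categories. Decompose them into indecomposable $\mathcal S$-module categories as $\mathcal M=\bigoplus_{a\in I}\mathcal M_a$ and $\mathcal N=\bigoplus_{b\in J}\mathcal N_b$.*

1. *The group $G$ acts transitively on $I$, and $\ell(\mathcal M_{ga})=\varpi\rho(g)\,\ell(\mathcal M_a)$.*
2. *The group $G$ acts on $\operatorname{Fun}_{\mathcal S}(\mathcal M,\mathcal N)$, carrying the summand indexed by $(a,b)$ to the one indexed by $(ga,gb)$. The equivariantization is $\operatorname{Fun}_{\mathcal C}(\mathcal M,\mathcal N)$.*

*Proof.* The action of $\mathcal C$ gives equivalences of $\mathcal S$-module categories $\mathcal C_g\boxtimes_{\mathcal S}\mathcal M\to\mathcal M$, compatible with multiplication in $G$. They permute the summands $\mathcal M_a$, and do so transitively because $\mathcal M$ is indecomposable. Now (1) follows from (2.1).

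Conjugation by these equivalences, for $\mathcal M$ and for $\mathcal N$, defines the action in (2). To extend an $\mathcal S$-module functor to a $\mathcal C$-module functor is to give compatible isomorphisms commuting it with these equivalences. This is exactly an equivariant structure. ∎

### 3.2. Proofs of Theorem 1.2 (1), (2) and (3)

A finite subgroup of $PGL_2(\mathbb C)$ fixes a line of $V$ if and only if it is cyclic.

*Proof of (2).* Let $\mathcal D=\mathcal C^*_{\mathcal M}$. It is non-semisimple because $\mathcal C$ is. Since $\overline G(\mathcal C)$ fixes no line, Lemma 3.1(1) provides $a,b\in I$ with $\ell(\mathcal M_a)\neq\ell(\mathcal M_b)$.

Choose a simple object $X$ of $\operatorname{Fun}_{\mathcal S}(\mathcal M_a,\mathcal M_b)$. It is projective by Lemma 2.3(1). By Lemma 3.1(2), we can induce it to an object $\operatorname{Ind}X$ of $\mathcal D$, with underlying object $\bigoplus_{g\in G}g(X)$.

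Induction is left adjoint to an exact functor, so $\operatorname{Ind}X$ is projective. Its underlying object is semisimple and $|G|$ is invertible, so $\operatorname{Ind}X$ is also semisimple. Any simple summand is a simple projective object of $\mathcal D$. ∎

Integrality was not used in this proof.

*Proof of (3).* Suppose that $\mathcal C^*_{\mathcal M}$ has a fiber functor, that is, a module category equivalent to $\mathsf{Vec}$. By the Morita correspondence of exact module categories [EO04], there is an indecomposable exact $\mathcal C$-module category $\mathcal N$ with $\operatorname{Fun}_{\mathcal C}(\mathcal M,\mathcal N)\simeq\mathsf{Vec}$.

By Lemma 3.1(2), this category has a non-zero direct summand for each $G$-orbit on $I\times J$. Hence there is only one orbit, and $G=G_aG_b$ for the stabilizers of any $a\in I$ and $b\in J$.

The image of $G_a$ in $PGL(V)$ fixes $\ell(\mathcal M_a)$, so it is cyclic. The same holds for $G_b$. Thus $\overline G(\mathcal C)$ is a product of two cyclic subgroups. Elements of $A_4$, $S_4$ and $A_5$ have order at most $3$, $4$ and $5$ respectively. Since $3^2<12$, $4^2<24$ and $5^2<60$, these groups are excluded. ∎

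*Proof of (1).* Let $\ell$ be a line fixed by $\overline G(\mathcal C)$. Choose an invertible bimodule category $\mathcal B$ with $\varpi(\mathcal B)\ell_0=\ell$. The dual of $\mathcal C$ with respect to $\mathcal C\boxtimes_{\mathcal S}\mathcal B$ is an integral $G$-extension of $\mathcal S$ with components
$$\mathcal B^{-1}\boxtimes_{\mathcal S}\mathcal C_g\boxtimes_{\mathcal S}\mathcal B.\tag{3.1}$$
So we may assume that $\ell=\ell_0$.

Then $\ell(\mathcal C_g)=\ell_0$ for every $g$, by (2.1). Lemma 2.3(2) shows that $\mathcal C_g\not\simeq\mathsf{Vec}$. If a simple object $X\in\mathcal C_g$ had dimension at least $2$, then
$$\operatorname{FPdim}X\cdot\operatorname{FPdim}P(X)\ge4 .$$
This would force $X$ to be projective and to be the only simple object of $\mathcal C_g$, so that $\mathcal C_g\simeq\mathsf{Vec}$. By integrality, all simple objects of $\mathcal C$ therefore have dimension $1$. The corresponding quasi-Hopf algebra is basic. ∎

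### 3.3. Realization of all finite subgroups

**Proposition 3.2.** *Every finite subgroup $L\subset PGL(V)$ equals $\overline G(\mathcal C)$ for some integral extension $\mathcal C$ of $\mathcal S$.*

*Proof.* Write $L$ as a quotient of a finitely generated free profinite group. Such a group has cohomological dimension one. Hence any class of degree at least two on a finite quotient, with torsion coefficients, vanishes after inflation to a larger finite quotient.

In positive degrees, $H^i(-,\mathbb C^\times)=H^i(-,\mathbb Q/\mathbb Z)$ for finite groups. We can therefore kill the two obstructions of Subsection 3.1 in turn. This gives a finite group $G$, a surjection $\rho:G\to L$, and an extension $\mathcal C$ realizing $\rho$.

Let $g\in G$. The element $\rho(g)$ is conjugate in $PGL(V)$ into the stabilizer of $\ell_0$. By (3.1) and Lemma 2.5, the subcategory $\bigoplus_i\mathcal C_{g^i}$ is Morita equivalent to an extension all of whose components are twists of $\mathcal S$ by autoequivalences. All simple objects of the latter category are invertible, so it is integral. Hence every object of $\mathcal C_g$ has integer dimension. ∎

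## 4. Hopf algebras from matched pairs in the Brauer–Picard group

### 4.1. A bismash construction

**Lemma 4.1.** *Let $\mathcal C$ be a finite tensor category faithfully graded by a finite group $G$. Let $G=F\Gamma$ with $F\cap\Gamma=1$. Assume that:*

- *there is a tensor embedding $\mathsf{Vec}_F\to\mathcal C$, $f\mapsto u_f$, with $u_f\in\mathcal C_f$;*
- *the subcategory $\mathcal C_\Gamma=\bigoplus_{\gamma\in\Gamma}\mathcal C_\gamma$ has a fiber functor.*

*Let $R=\bigoplus_{f\in F}u_f$ be the group algebra of $F$ in $\mathcal C$. Then the category ${}_R\mathcal C_R$ of $R$-bimodules is equivalent to $\mathsf{Rep}(H)$ for a Hopf algebra $H$ of dimension $\operatorname{FPdim}\mathcal C$.*

*Proof.* The algebra $R$ is separable and indecomposable, so ${}_R\mathcal C_R$ is a finite tensor category Morita equivalent to $\mathcal C$. The fiber functor gives an algebra $Q\in\mathcal C_\Gamma$ whose category of right modules in $\mathcal C_\Gamma$ is $\mathsf{Vec}$.

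Since $\mathcal C=\bigoplus_{f\in F}u_f\otimes\mathcal C_\Gamma$, the functor $R\otimes-$ identifies $\mathcal C_\Gamma$ with the category of left $R$-modules in $\mathcal C$. This identification commutes with the right action of $\mathcal C_\Gamma$. Therefore
$${}_R\mathcal C_Q\simeq(\mathcal C_\Gamma)_Q\simeq\mathsf{Vec}.$$
This module category over ${}_R\mathcal C_R$ is a fiber functor, and Tannakian reconstruction gives $H$. ∎

For $\mathcal C=\mathsf{Vec}_G$, this recovers the bismash product of the matched pair $(F,\Gamma)$, up to the choice of sides.

### 4.2. A dihedral subgroup

Consider the $8$-dimensional pointed Hopf algebra $A$ of [Şte99], generated by $h,z$ with
$$h^4=1,\quad z^2=h^2-1,\quad hz=-zh,\quad\Delta h=h\otimes h,\quad\Delta z=z\otimes1+h\otimes z .$$
The group-like element $h^2$ is central. We have $A/(h^2-1)=H_4$ and $A/(h^2+1)\cong M_2(\mathbb C)$. Thus
$$\mathsf{Rep}(A)=\mathcal S\oplus\mathcal W,\qquad\mathcal W\simeq\mathsf{Vec},$$
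is a $\mathbb Z/2$-extension of $\mathcal S$ with a fiber functor.

Let $w\in\operatorname{BrPic}(\mathcal S)$ be the class of $\mathcal W$, so that $w^2=1$. By (2.1) and Lemma 2.3(2), the line $\ell_1=\varpi(w)\ell_0$ differs from $\ell_0$. The element $\varpi(w)$ interchanges these two lines, so it inverts the maximal torus fixing both.

Fix $m\ge2$ and an element $t\in PGL(V)$ of order $m$ in this torus. By Theorem 2.4,
$$wtw^{-1}=t^{-1}\quad\text{in }\operatorname{BrPic}(\mathcal S).$$
So $t$ and $w$ generate a dihedral group $D_m$ of order $2m$, on which $\varpi$ is injective.

By Lemma 2.5, $t$ is a tensor autoequivalence of $\mathcal S$. Since $H_4$ has no non-trivial central group-like elements, the identity functor of $\mathcal S$ has no non-trivial tensor automorphisms. Hence $t$ defines an action of $\mathbb Z/m$ on $\mathcal S$. The crossed product $\mathcal S\rtimes\mathbb Z/m$ is an extension realizing $\langle t\rangle$, and it contains $\mathsf{Vec}_{\mathbb Z/m}$.

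### 4.3. Proof of Theorem 1.1

Let $m\geq3$ be odd. Put $G=D_m$, $F=\langle t\rangle$ and $\Gamma=\langle w\rangle$. The subgroups $F$ and $\Gamma$ have coprime orders, and $F$ is normal. Restriction therefore gives isomorphisms
$$H^i(G,\mathbb Z/2)\cong H^i(\Gamma,\mathbb Z/2),\qquad H^i(G,\mathbb C^\times)\cong H^i(F,\mathbb C^\times)^\Gamma\times H^i(\Gamma,\mathbb C^\times)\qquad(i>0).$$
We also have $H^i(F,\mathbb Z/2)=0$ for $i>0$.

We follow the two steps of Subsection 3.1 for the inclusion $G\subset\operatorname{BrPic}(\mathcal S)$.

*The tensor products.* The obstruction in $H^3(G,\mathbb Z/2)$ vanishes on $\Gamma$, because $\mathsf{Rep}(A)$ exists. Hence it vanishes on $G$. By the isomorphism in degree two, we may choose tensor products which restrict on $\Gamma$ to those of $\mathsf{Rep}(A)$. On $F$ they are unique, so they agree with those of $\mathcal S\rtimes F$.

*The associator.* We have $H^4(G,\mathbb C^\times)=0$, since $F$ and $\Gamma$ are cyclic. So an associator exists. The group $H^3(F,\mathbb C^\times)\cong H^4(F,\mathbb Z)$ is generated by the square of a class of degree two, so inversion acts trivially on it. Therefore
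$$H^3(G,\mathbb C^\times)\cong H^3(F,\mathbb C^\times)\times H^3(\Gamma,\mathbb C^\times),$$
and we may prescribe the restrictions of the associator to $F$ and to $\Gamma$ independently.

We obtain a $G$-extension $\mathcal C$ of $\mathcal S$ with
$$\mathcal C_F\simeq\mathcal S\rtimes F,\qquad\mathcal C_\Gamma\simeq\mathsf{Rep}(A).$$
Lemma 4.1 now gives a Hopf algebra $\mathbf H_m$ with $\mathsf{Rep}(\mathbf H_m)\simeq{}_R\mathcal C_R$. Its dimension is $4|G|=8m$. The group $\overline G(\mathcal C)\cong D_m$ is not cyclic, so Theorem 1.2(2) and Lemma 2.1 finish the proof. ∎

**Proposition 4.2.** *As an algebra, $\mathbf H_m\cong(H_4\rtimes\mathbb Z/m)\times M_2(\mathbb C)^m$, where $\mathbb Z/m$ acts on $x$ by a primitive $m$-th root of unity.*

*Proof.* We decompose ${}_R\mathcal C_R$ according to the two double cosets $F$ and $FwF$.

The first summand is the equivariantization $\mathcal S^F$. By Lemma 2.5, $t$ is conjugate in $\operatorname{Aut}^\otimes(\mathcal S)$ to the autoequivalence induced by a Hopf automorphism $x\mapsto\zeta x$. As $m$ is odd, we may take $\zeta$ of order $m$. This gives the first factor.

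The category $\bigoplus_{f\in F}\mathcal C_{fw}$ is semisimple, with $m$ simple objects of dimension $2$. The group $F\times F$ permutes them transitively, with cyclic stabilizer of order $m$. A cyclic group has trivial Schur multiplier, so the second summand has $m$ simple objects. Each has underlying object of dimension $2m$, and hence has dimension $2m/\operatorname{FPdim}R=2$ as a bimodule. ∎

### 4.4. End of the proof of Theorem 1.2

It remains to realize all cyclic and dihedral groups by Hopf algebras. For a cyclic group, apply Lemma 4.1 to $\mathcal S\rtimes\mathbb Z/m$ with $\Gamma=1$.

For the dihedral group $D_m$, with any $m\ge2$, let $N$ be a multiple of $2m$. Put $G_N=\mathbb Z/N\rtimes\mathbb Z/N$, where the generator of the second factor acts by inversion. Map the two generators to $t$ and $w$.

The inverse limit $\widehat{\mathbb Z}\rtimes\widehat{\mathbb Z}$ has cohomological dimension at most two. So the obstructions in degrees three and four vanish when $N$ is sufficiently divisible, and we obtain a $G_N$-extension $\mathcal C$.

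Compare its restrictions to the two cyclic factors with the inflations of $\mathcal S\rtimes\mathbb Z/m$ and $\mathsf{Rep}(A)$. They differ by classes in degrees two and three. These classes vanish after enlarging $N$, because $\widehat{\mathbb Z}$ has cohomological dimension one.

The first inflation is $\mathcal S\rtimes\mathbb Z/N$. The second is a tensor subcategory of $\mathsf{Rep}(A)\boxtimes\mathsf{Vec}_{\mathbb Z/N}$, so it has a fiber functor. By Lemma 4.1, $\mathcal C$ is Morita equivalent to the representation category of a Hopf algebra. In particular it is integral. ∎

## 5. Applications: Partial duals, small dimensions and genuine quasi-Hopf algebras

**Corollary 5.1.** *Let $K$ be a quasi-Hopf algebra obtained from $\mathbf H_m$ by any finite sequence of partial duals, linear duals, twists and cocycle deformations. Then $K$ is not basic. If $K$ is a Hopf algebra, then:*

1. *both $K$ and $K^*$ are non-semisimple and generated by their coradicals;*
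2. *$K$ is not a bosonization $B\#K_0$ of a non-trivial connected graded braided Hopf algebra $B$, for any Hopf algebra $K_0$.*

*Proof.* All these operations preserve the Morita class. For partial duals this is proved in [Li23]. A basic quasi-Hopf algebra has the Chevalley property, so $K$ is not basic by Theorem 1.1.

A Hopf algebra is generated by its coradical exactly when its simple comodules tensor generate its category of comodules. Applying Theorem 1.1 to $K^*$ and to $K$ gives (1).

For (2), the positive part of $B$ generates a non-zero nilpotent Hopf ideal of $B\#K_0$. All simple modules would then lie in the proper tensor subcategory $\mathsf{Rep}(K_0)$, contrary to Theorem 1.1. ∎

**Corollary 5.2.** *The smallest dimension of a Hopf algebra which is not Morita equivalent to a quasi-Hopf algebra with the Chevalley property is $24$. Such Hopf algebras exist in every dimension which is divisible by $8$ and is not a power of $2$.*

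*Proof.* Hopf algebras of dimension at most $23$ are classified, and for each of them either $\mathsf{Rep}(H)$ or $\mathsf{Rep}(H^*)$ has the Chevalley property; see [BG13] and the references there. The Hopf algebra $\mathbf H_3$ has dimension $24$.

Now write the given dimension as $8mr$ with $m\ge3$ odd. Let $\mathcal C$ be the extension of Subsection 4.3. The Hopf algebra $\mathbf H_m\otimes\mathbb C^{\mathbb Z/r}$ is Morita equivalent to $\mathcal C\boxtimes\mathsf{Vec}_{\mathbb Z/r}$. This is a $(D_m\times\mathbb Z/r)$-extension of $\mathcal S$ whose image in $PGL(V)$ is $D_m$. Theorem 1.2(2) and Lemma 2.1 apply. ∎

Recall that a quasi-Hopf algebra is *genuine* if it is not gauge equivalent to a Hopf algebra. The exceptional groups give a stronger form of this property.

**Corollary 5.3.** *For each of $A_4$, $S_4$ and $A_5$ there is a non-semisimple quasi-Hopf algebra whose representation category is a $G$-extension $\mathcal C$ of $\mathcal S$ with that group as $\overline G(\mathcal C)$. Every quasi-Hopf algebra in its Morita class is genuine and lacks the Chevalley property. This remains true after changing the associator by any class in $H^3(G,\mathbb C^\times)$, and after inflating along any surjection of finite groups onto $G$.*

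*Proof.* Existence is Proposition 3.2. The two modifications change neither integrality nor $\overline G(\mathcal C)$. Apply Theorem 1.2(2), (3) and Lemma 2.1. ∎
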